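\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title[A short proof of boundedness under the square-Dini condition]{A short proof of the boundedness of non-local operators with square-Dini continuous coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

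\subjclass[2020]{35R11, 47G20, 42B25}
\keywords{non-local operators, square-Dini condition, Muckenhoupt weights, Calder\'on reproducing formula}

\begin{abstract}
Dong, Jung, and Kim recently showed that the non-local operator of order $\sigma\in(0,2)$ with kernel $a(x,y)|y|^{-d-\sigma}$ maps $H^\sigma_{p,w}(\R^d)$ boundedly into $L_{p,w}(\R^d)$, for all $p\in(1,\infty)$ and $w\in A_p$, when $a$ is bounded and square-Dini continuous in $x$. We give a shorter proof, with the same hypotheses and the same estimate. We test the operator against a function $g$ and move a compactly supported convolution kernel onto the product $ag$, where the coefficient can be frozen by a one-line commutator estimate. The coefficient is never decomposed in frequency, and no vector-valued maximal inequality is needed. The estimate rests on the scalar weighted inequalities for the maximal function and for one fixed square function.
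\end{abstract}

\maketitle

\section{Introduction}

This note concerns the non-local operator
\begin{equation}\label{eq:L}
\cL^au(x)=\int_{\R^d}\big(u(x+y)-u(x)-\chi_\sigma(y)\,y\cdot\nabla u(x)\big)\,a(x,y)\,\frac{dy}{|y|^{d+\sigma}}
\end{equation}
of order $\sigma\in(0,2)$, where $\chi_\sigma=1_{\sigma>1}+1_{\sigma=1}1_{B_1}$ and $a$ is bounded and measurable. To solve $\lambda u-\cL^au=f$ in Sobolev spaces, one first needs to know that $\cL^a$ maps $H^\sigma_p$ into $L_p$. The optimal modulus of continuity of $a$ in $x$ for this property is now known, and we ask:
\begin{quote}
\itshape
How little harmonic analysis is needed to prove the boundedness under the optimal condition?
\end{quote}

For a second-order operator with bounded coefficients there is nothing to prove. For \eqref{eq:L}, the case of a bounded measurable $a=a(y)$ was settled by Dong and Kim \cite{DK12}. Coefficients that are H\"older continuous in $x$ were treated by Mikulevi\v{c}ius and Pragarauskas \cite{MP14} for large $p$, and by Dong, Jung, and Kim \cite{DJK23} for all $p\in(1,\infty)$ and all Muckenhoupt weights. Choi, Kang, and Park \cite{CKP26} extended the H\"older theory to more general L\'evy kernels. Ryu \cite{Ryu26} weakened H\"older continuity to Dini continuity by freezing $a$ on grids adapted to the size of the jumps.

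The definitive result is due to Dong, Jung, and Kim \cite[Theorem~2.4]{DJK26}: it suffices that the modulus of continuity $\omega$ of $a$ in $x$ satisfy
\begin{equation}\label{eq:sqD}
\int_0^1\omega(t)^2\,\frac{dt}t<\infty.
\end{equation}
They deduce $L_p$-estimates from this theorem and, building on an example of C.~Liu, show that \eqref{eq:sqD} cannot be weakened. Condition \eqref{eq:sqD} has an older counterpart for pseudo-differential operators with symbols that are regular in the frequency variable; see Coifman and Meyer \cite{CM78} and, for weighted versions, \cite{Mar91,Yab86}. We do not use those results.

Our aim is a simpler proof of the boundedness theorem of \cite{DJK26}. The proof there, which is the only earlier one we know, is a paraproduct argument. For each dyadic block of $u$, the coefficient is split into low and high frequencies. The action on a block is bounded through local maximal estimates for band-limited functions. The low-frequency terms are shown to have spectra in annuli and are summed by the dual Littlewood--Paley inequality, and both parts are then controlled by the weighted Fefferman--Stein vector-valued inequality.

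We work with the pairing $\int g\,\cL^au\,dx$ instead. Let $Q_t$ be convolution with a smooth mean-zero kernel supported in $B_t$, and write $u=\int_0^\infty t^\sigma Q_t^3f\,dt/t$ with $f=(-\Delta)^{\sigma/2}u$. Of the three factors $Q_t$, one stays on $f$, one absorbs the difference operator in \eqref{eq:L}, and one moves onto $a(\cdot,y)g$. The paraproduct is then replaced by the elementary inequality
\begin{equation}\label{eq:key}
|Q_t[a(\cdot,y)g]|\le(\sup|a|)\,|Q_tg|+N\omega(t)\,\cM g,
\end{equation}
where $\cM$ is the Hardy--Littlewood maximal operator. The right-hand side does not depend on $y$, and its norm in $L_2((0,1),dt/t)$ is under control by \eqref{eq:sqD}. The vector-valued inequality is replaced by $\alpha\beta\le\alpha^2+\beta^2$. The outcome is a bilinear estimate containing neither $p$ nor a weight (Proposition~\ref{prop:main}), and H\"older's inequality turns it into the theorem.

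Two ideas are retained from \cite{DJK26}: at a single scale one may integrate absolute values in $y$, and the errors of size $\omega(t)$ should be summed over the scales in $L_2$. The other devices are classical. The reproducing formula is Calder\'on's \cite{Cal64}, and \eqref{eq:key} is a commutator estimate in the spirit of Friedrichs \cite{Fri44}. Lemma~\ref{lem:schur} is a Schur-test form of the known principle that scalar maximal bounds for positive operators and their adjoints give square function bounds; compare \cite{DR86}. Our contribution is the way they are combined.

We state the theorem in Section~\ref{sec:main}, collect three lemmas in Section~\ref{sec:aux}, and give the proof in Section~\ref{sec:bdd}. Section~\ref{sec:est} is independent of the proof and shortens the perturbation step in the $L_p$-estimates of \cite{DJK26}.

\section{Notation and main result}\label{sec:main}

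We write $B_r(x)$ for the open ball in $\R^d$ with center $x$ and radius $r$, and $B_r=B_r(0)$. The Schwartz class is $\cS$, the Fourier transform is $\hat h(\xi)=\int e^{-ix\cdot\xi}h(x)\,dx$, and $h_t=t^{-d}h(\cdot/t)$ for $t>0$. Integrals without a specified domain are over $\R^d$. Put
\[
\nabla^\sigma_yu(x)=u(x+y)-u(x)-\chi_\sigma(y)\,y\cdot\nabla u(x),\qquad m(dy)=\frac{dy}{|y|^{d+\sigma}},\qquad\mu(x)=(1+|x|)^{-d-\sigma}.
\]
Thus $\cL^au(x)=\int\nabla^\sigma_yu(x)\,a(x,y)\,m(dy)$. The fractional Laplacian $\partial^\sigma=-(-\Delta)^{\sigma/2}$ is the operator \eqref{eq:L} whose coefficient is a certain positive constant depending on $d$ and $\sigma$.

For $p\in(1,\infty)$ and $p'=p/(p-1)$, a weight $w$ belongs to $A_p$ if
\[
[w]_{A_p}=\sup_B\Big(\frac1{|B|}\int_Bw\,dx\Big)\Big(\frac1{|B|}\int_Bw^{1-p'}dx\Big)^{p-1}<\infty,
\]
where $B$ ranges over all balls. In that case $w'=w^{1-p'}$ satisfies $[w']_{A_{p'}}=[w]_{A_p}^{p'-1}$. We set $L_{p,w}=L_p(\R^d,w\,dx)$, and $H^\sigma_{p,w}$ is the Bessel potential space with norm $\|(1-\Delta)^{\sigma/2}u\|_{L_{p,w}}$. As in \cite{DJK26}, we use the standard facts that $\cS$ is dense in $H^\sigma_{p,w}$ and that this norm is equivalent to $\|u\|_{L_{p,w}}+\|\partial^\sigma u\|_{L_{p,w}}$; see \cite[Lemma~3.4]{DJK23} for the latter. Constants $N$ may change between occurrences and depend only on $d$ and $\sigma$, unless more parameters are indicated.

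\begin{assumption}\label{ass}
The coefficient $a$ is measurable on $\R^d\times\R^d$ and has the following properties.
\begin{enumerate}[label=(\roman*)]
\item $|a|\le K$.
\item $|a(x,y)-a(z,y)|\le\omega(|x-z|)$ for all $x,y,z$, where $\omega:[0,\infty)\to[0,\infty)$ is nondecreasing and satisfies \eqref{eq:sqD}.
\item When $\sigma=1$, we have $\int_{r<|y|<R}y\,a(x,y)\,m(dy)=0$ for all $x$ and all $0<r<R$.
\end{enumerate}
\end{assumption}

For $\delta>0$, let $[\omega]_\delta=\big(\int_0^\delta\omega(t)^2\,dt/t\big)^{1/2}$.

\begin{theorem}[Dong--Jung--Kim]\label{thm:bdd}
Suppose that $\sigma\in(0,2)$, $p\in(1,\infty)$, $w\in A_p$, and that Assumption~\ref{ass} holds. Then $\cL^a$ extends from $\cS$ to a bounded operator from $H^\sigma_{p,w}$ to $L_{p,w}$, and
\begin{equation}\label{eq:bdd}
\|\cL^au\|_{L_{p,w}}\le N\Big((K+[\omega]_\delta)\|\partial^\sigma u\|_{L_{p,w}}+K\delta^{-\sigma}\|u\|_{L_{p,w}}\Big)
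\end{equation}
for all $u\in H^\sigma_{p,w}$ and $\delta>0$, where $N=N(d,p,\sigma,[w]_{A_p})$.
\end{theorem}

\begin{remark}
Taking $\delta=1$, and $(2-\sigma)K_1$ and $(2-\sigma)\omega$ in place of $K$ and $\omega$, gives exactly \cite[Theorem~2.4]{DJK26}. The other values of $\delta$ could be recovered by dilation. We carry the parameter because it costs nothing and is useful in Section~\ref{sec:est}.
\end{remark}

\section{Auxiliary results}\label{sec:aux}

\subsection{Maximal functions and square functions}
Fix a nonzero real radial $\varphi\in C_0^\infty(B_{1/2})$, and let $\psi=-c\,\Delta(\varphi*\varphi)$ with $c>0$. Then $\psi\in C_0^\infty(B_1)$ is radial, has mean zero, and satisfies $\hat\psi=c|\xi|^2\hat\varphi^2\ge0$. By scaling, we can choose $c$ so that
\begin{equation}\label{eq:norm}
\int_0^\infty t^\sigma\hat\psi(t\xi)^3\,\frac{dt}t=|\xi|^{-\sigma},\qquad\xi\ne0.
\end{equation}
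Define
\[
Q_th=\psi_t*h,\qquad\cG h=\Big(\int_0^\infty|Q_th|^2\,\frac{dt}t\Big)^{1/2},\qquad\cM h(x)=\sup_{r>0}\frac1{|B_r|}\int_{B_r(x)}|h|\,dz.
\]
The classical results that we need are the following.

\begin{lemma}\label{lem:known}
\begin{enumerate}[label=(\roman*)]
\item For all $t>0$, we have $\mu_t*|h|\le N\cM h$.
\item If $p\in(1,\infty)$ and $w\in A_p$, then
\[
\|\cM h\|_{L_{p,w}}+\|\cG h\|_{L_{p,w}}\le N\|h\|_{L_{p,w}},\qquad N=N(d,p,\sigma,[w]_{A_p}).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) holds for every integrable, radially decreasing kernel \cite[Chapter~III, \S2.2]{Ste70}. The bound for $\cM$ is Muckenhoupt's theorem \cite{Muc72}. The bound for $\cG$ is the weighted Littlewood--Paley inequality, valid for every radial $\psi\in C_0^\infty(B_1)$ of mean zero; it is stated in this form in \cite[Theorem~1.1]{Ler11}.
\end{proof}

\subsection{Two elementary lemmas}
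Let $\|v\|_{C^2}$ be the sum of the supremum norms of $v$, $Dv$, and $D^2v$. By Taylor's formula, $|\nabla^\sigma_yv|$ is at most $N\|v\|_{C^2}$ times $\min\{|y|,1\}$, $\min\{|y|^2,1\}$, or $\min\{|y|^2,|y|\}$, according as $\sigma<1$, $\sigma=1$, or $\sigma>1$. Hence
\begin{equation}\label{eq:taylor}
\int|\nabla^\sigma_yv(x)|\,m(dy)\le N\|v\|_{C^2}.
\end{equation}
We need a decaying version of \eqref{eq:taylor} only for the single function $\psi$. It is the standard estimate for cut-off functions, and it appears in that role in \cite[Section~3]{DJK26}.

\begin{lemma}\label{lem:psi}
For every $x$, we have $\int|\nabla^\sigma_y\psi(x)|\,m(dy)\le N\mu(x)$. In particular, $|\partial^\sigma\psi|\le N\mu$.
\end{lemma}

\begin{proof}
For $|x|\le2$, use \eqref{eq:taylor}. For $|x|>2$, we have $\nabla^\sigma_y\psi(x)=\psi(x+y)$, which vanishes unless $|y|\ge|x|/2$. The integral is then at most $(|x|/2)^{-d-\sigma}\|\psi\|_{L_1}$.
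\end{proof}

\begin{lemma}\label{lem:schur}
Let $\Phi,\Psi\ge0$ be measurable on $(0,\delta)\times\R^d$. Let $F,H\ge0$ be measurable and finite almost everywhere on $\R^d$, with
\[
\int_0^\delta\Phi(t,x)^2\,\frac{dt}t\le F(x)^2,\qquad\int_0^\delta\Psi(t,x)^2\,\frac{dt}t\le H(x)^2.
\]
Then
\[
\int_0^\delta\!\!\iint\mu_t(x-z)\,\Phi(t,z)\,\Psi(t,x)\,dz\,dx\,\frac{dt}t\le N\int\big(F\,\cM H+H\,\cM F\big)\,dx.
\]
\end{lemma}

\begin{proof}
Let $\alpha=\Phi/F$ and $\beta=\Psi/H$, taken to be zero where the denominator vanishes. Then $\int_0^\delta\alpha^2\,dt/t\le1$ and $\int_0^\delta\beta^2\,dt/t\le1$, and almost everywhere
\[
\Phi(t,z)\Psi(t,x)\le F(z)H(x)\big(\alpha(t,z)^2+\beta(t,x)^2\big).
\]
Multiply by $\mu_t(x-z)$. Integrate the first term first in $x$, and the second term first in $z$. Since $\mu$ is even, the integral in the lemma is at most
\[
\int_0^\delta\!\!\int\big(\alpha^2F\,(\mu_t*H)+\beta^2H\,(\mu_t*F)\big)\,dx\,\frac{dt}t.
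\]
Now apply Lemma~\ref{lem:known} (i) and integrate in $t$.
\end{proof}

\section{Boundedness}\label{sec:bdd}

Theorem~\ref{thm:bdd} follows from an estimate in which no weight appears.

\begin{proposition}\label{prop:main}
Let Assumption~\ref{ass} hold, and let $u\in\cS$, $g\in C_0^\infty$, and $\delta>0$. Put
\[
F=\cG(\partial^\sigma u),\qquad H=K\,\cG g+[\omega]_\delta\,\cM g.
\]
Then
\begin{equation}\label{eq:main}
\Big|\int g\,\cL^au\,dx\Big|\le N\int\big(F\,\cM H+H\,\cM F+K\delta^{-\sigma}(\cM\cM u)\,\cM g\big)\,dx.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: an identity.} Let $f=(-\Delta)^{\sigma/2}u\in L_2\cap L_\infty$. Taking Fourier transforms and using \eqref{eq:norm} and $\hat\psi\ge0$, we find that
\[
u=\int_0^\infty t^\sigma Q_t^3f\,\frac{dt}t,\qquad\int_0^\infty t^\sigma\|Q_t^3f\|_{C^2}\,\frac{dt}t\le N\int(1+|\xi|^2)|\hat u|\,d\xi<\infty.
\]
By \eqref{eq:taylor}, we may therefore apply $\cL^a$, and integrate against $g$, under the integral in $t$. For bounded $h$, the substitution $y\mapsto ty$ gives
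\[
t^\sigma\cL^aQ_th(x)=\int\big[(\nabla^\sigma_y\psi)_t*h\big](x)\,a(x,ty)\,m(dy).
\]
If $\sigma=1$, we have first used Assumption~\ref{ass} (iii) to replace $1_{B_1}$ by $1_{B_t}$ in \eqref{eq:L}. Take $h=Q_t^2f$. Convolutions commute and $\psi$ is even, so one factor $Q_t$ can be moved onto $a(\cdot,ty)g$:
\begin{equation}\label{eq:id}
\int g\,\cL^au\,dx=\int_0^\infty\!\!\iint\big[(\nabla^\sigma_y\psi)_t*Q_tf\big](x)\;Q_t\big[a(\cdot,ty)g\big](x)\,dx\,m(dy)\,\frac{dt}t.
\end{equation}
For each $t$, the use of Fubini's theorem is justified by Lemma~\ref{lem:psi}, since $f$ is bounded and $g$ is integrable.

\emph{Step 2: freezing the coefficient.} Because $\psi_t$ is supported in $B_t$,
\[
Q_t\big[a(\cdot,ty)g\big](x)=a(x,ty)\,Q_tg(x)+\int_{B_t(x)}\psi_t(x-z)\big(a(z,ty)-a(x,ty)\big)g(z)\,dz.
\]
This is at most $K|Q_tg(x)|+N\omega(t)\cM g(x)$ in absolute value, which is \eqref{eq:key}. For $t\ge\delta$, we use the trivial bound $NK\cM g(x)$ instead. Neither bound involves $y$. So we can integrate the first factor in \eqref{eq:id} with respect to $y$ by Lemma~\ref{lem:psi}, and we obtain $|\int g\,\cL^au\,dx|\le N(I_1+I_2)$, where
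\begin{align*}
I_1&=\int_0^\delta\!\!\int\big(\mu_t*|Q_tf|\big)\big(K|Q_tg|+\omega(t)\cM g\big)\,dx\,\frac{dt}t,\\
I_2&=K\int_\delta^\infty\!\!\int\big(\mu_t*|Q_tf|\big)\,\cM g\,dx\,\frac{dt}t.
\end{align*}

\emph{Step 3: integration over the scales.} The norms of $Q_tf$ and of $K|Q_tg|+\omega(t)\cM g$ in $L_2((0,\delta),dt/t)$ are bounded pointwise by $F$ and $H$, respectively. These two functions lie in $L_2$, so they are finite almost everywhere. Lemma~\ref{lem:schur} gives
\[
I_1\le N\int\big(F\,\cM H+H\,\cM F\big)\,dx.
\]
For $I_2$, note that $Q_tf=-t^{-\sigma}(\partial^\sigma\psi)_t*u$. By Lemmas~\ref{lem:psi} and~\ref{lem:known} (i), $\mu_t*|Q_tf|\le Nt^{-\sigma}\cM\cM u$. Hence $I_2\le NK\delta^{-\sigma}\int(\cM\cM u)\,\cM g\,dx$, and \eqref{eq:main} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bdd}]
Here $N=N(d,p,\sigma,[w]_{A_p})$. Let $u\in\cS$, and let $g\in C_0^\infty$ satisfy $\|g\|_{L_{p',w'}}\le1$. Lemma~\ref{lem:known} (ii), applied with $(p,w)$ and with $(p',w')$, yields
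\begin{align*}
\|F\|_{L_{p,w}}+\|\cM F\|_{L_{p,w}}&\le N\|\partial^\sigma u\|_{L_{p,w}},&\|\cM\cM u\|_{L_{p,w}}&\le N\|u\|_{L_{p,w}},\\
\|H\|_{L_{p',w'}}+\|\cM H\|_{L_{p',w'}}&\le N(K+[\omega]_\delta),&\|\cM g\|_{L_{p',w'}}&\le N.
\end{align*}
By \eqref{eq:main} and H\"older's inequality, $|\int g\,\cL^au\,dx|$ is bounded by the right-hand side of \eqref{eq:bdd}. Taking the supremum over $g$ proves \eqref{eq:bdd} for $u\in\cS$. The theorem follows by density.
\end{proof}

\begin{remark}
Some weighted inequality of singular integral type, such as the bound for $\cG$, has to enter any proof. Indeed, if $a=a(y)$, we can take $\omega=0$ and let $\delta\to\infty$ in \eqref{eq:bdd}. For $\sigma\ne1$ and $a(y)=y_1/|y|$, the operator $\cL^a$ is a nonzero multiple of $R_1\partial^\sigma$, where $R_1$ is the first Riesz transform. So the theorem contains the boundedness of $R_1$ on $L_{p,w}$.
\end{remark}

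\section{A consequence for \texorpdfstring{$L_p$}{Lp}-estimates}\label{sec:est}

To pass from boundedness to solvability, one shows that on a small ball $\cL^a$ is a small perturbation of an operator with an $x$-independent coefficient. With the parameter $\delta$ available, this is immediate.

\begin{corollary}\label{cor:freeze}
In the setting of Theorem~\ref{thm:bdd}, let $x_0\in\R^d$, $\delta>0$, and $a_0(y)=a(x_0,y)$. Then, for $u\in H^\sigma_{p,w}$,
\[
\big\|1_{B_\delta(x_0)}(\cL^a-\cL^{a_0})u\big\|_{L_{p,w}}\le N\Big(\big(\omega(\delta)+[\omega]_\delta\big)\|\partial^\sigma u\|_{L_{p,w}}+\omega(\delta)\delta^{-\sigma}\|u\|_{L_{p,w}}\Big),
\]
where $N=N(d,p,\sigma,[w]_{A_p})$. The factor $\omega(\delta)+[\omega]_\delta$ tends to zero as $\delta\to0$.
\end{corollary}

\begin{proof}
Let $\pi$ be the nearest-point projection onto the closure of $B_\delta(x_0)$, as in the proof of the interior estimates in \cite{DJK26}. Since $\pi$ is $1$-Lipschitz, the coefficient $b(x,y)=a(\pi(x),y)-a_0(y)$ satisfies Assumption~\ref{ass} with the same $\omega$ and with $K=\omega(\delta)$. Also, $\cL^bu=(\cL^a-\cL^{a_0})u$ in $B_\delta(x_0)$. Apply \eqref{eq:bdd} to $b$. The last assertion follows from \eqref{eq:sqD} and the monotonicity of $\omega$.
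\end{proof}

Corollary~\ref{cor:freeze}, with $\delta=4\varepsilon$, can be used in place of \cite[Lemma~5.1]{DJK26} in the proof of \cite[Lemma~5.2]{DJK26}. The remaining steps in the derivation of the elliptic, parabolic, and interior estimates in that paper are unaffected. We do not reprove those steps or the counterexample.

\end{document}
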